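\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Cartan geometries on Calabi-Yau manifolds]{A direct proof of the torus theorem for holomorphic Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A compact K\"ahler Calabi-Yau manifold which carries a holomorphic Cartan geometry is finitely covered by a complex torus. We give a short proof of this theorem of Dumitrescu and Biswas-McKay. Taylor expansion of the Killing fields of the model and two Chern-Weil integrals show that Yau's metric is flat.
\end{abstract}

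\maketitle

\section{Introduction}

This note is about holomorphic Cartan geometries on \emph{K\"ahler Calabi-Yau manifolds}, that is, K\"ahler manifolds whose real first Chern class is zero. Base manifolds are assumed connected.

Fix a connected complex Lie group $G$ and a closed complex subgroup $P$, with Lie algebras $\mathfrak g$ and $\mathfrak p$.

\begin{defi}\label{def}
A \emph{holomorphic Cartan geometry} with model $G/P$ on a complex manifold $M$ consists of a holomorphic principal $P$-bundle $\pi : B \to M$ and a holomorphic one-form $\omega$ on $B$, with values in $\mathfrak g$, such that:

(i) $\omega$ maps each tangent space $T_bB$ isomorphically onto $\mathfrak g$;

(ii) $\omega(X^\star)=X$ for the vertical field $X^\star$ generated by any $X \in \mathfrak p$;

(iii) right translation by any $p \in P$ pulls $\omega$ back to $\Ad(p^{-1})\omega$.
\end{defi}

The geometry is of \emph{algebraic type} when $\Ad(P)$ is algebraic in $\operatorname{Aut}(\mathfrak g)$. For such geometries, the following statement is the main theorem of Dumitrescu's paper \cite[Theorem 1.5]{Du}. We prove it without this restriction.

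\begin{theorem}\label{main}
Let $M$ be a compact K\"ahler Calabi-Yau manifold which carries a holomorphic Cartan geometry. Then some finite unramified Galois cover of $M$ is a complex torus.
\end{theorem}

The statement was conjectured by McKay, who treated parabolic and reductive geometries \cite{Mc}. The case of affine connections goes back to Inoue, Kobayashi and Ochiai \cite{IKO}. Biswas and McKay proved it for projective manifolds in \cite{BM1}, and in general in \cite{BM2}. Thus only the proof given here is new.

The argument of \cite{Du} goes through the Beauville-Bogomolov decomposition. Nonprojective factors are excluded by means of a Gromov-type stratification and Moishezon's theorem, and projective ones by the existence theorem for flat connections of \cite{Bi}. The most direct earlier proof that we know is that of \cite{BM2}. It quotes from \cite{Bi} the semistability of $B \times_P \mathfrak g$ and deduces that of $B \times_P \mathfrak p$. It then bounds $c_2(M)$ by the Bogomolov inequality for semistable sheaves. This inequality is derived there, through Jordan-H\"older filtrations and double duals, from the theorem of Bando and Siu on Hermite-Einstein metrics on reflexive sheaves \cite{BS}. The later and more general results of Biswas and Dumitrescu on holomorphic connections \cite{BD} also rest on \cite{BS}.

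Our proof has two steps. We first filter the Killing fields of the \emph{model} $G/P$ by their order of vanishing at the origin. The leading term of a vector field is a tensor, so the associated graded bundle $V$ on $M$ is a subbundle of a sum of tensor bundles, and it contains $TM$. We then give $V$ the metric induced by a Ricci-flat metric of $M$. The Cartan connection forces the first two Chern-Weil integrals of $V$ to vanish. The vanishing of the first says that $V$ is parallel, and that of the second then says that $V$ is flat. Hence $TM$ is flat.

The gain is that $V$ inherits its metric from $M$, so no existence theorem for metrics on bundles is needed. Stability, coherent sheaves and the decomposition theorem play no role. Apart from textbook facts on curvature, we quote only the theorems of Yau and Bieberbach. Both underlie the earlier proofs as well, already for affine connections.

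The ingredients are classical. The filtration is the usual one on a transitive Lie algebra \cite{GS}, and the connection induced by $\omega$ is standard \cite{Sh}. The vanishing of characteristic classes by type is Atiyah's argument \cite{At}, and the formula for the second integral is that of Apte and L\"ubke \cite{Ap,Lu}. The idea of comparing $c_2(M)$ with the vanishing Chern classes of $B\times_P \mathfrak g$ comes from \cite{BM1,BM2}. A related filtration, obtained by differentiating a polystable subsheaf after applying \cite{BS} to it, occurs in \cite[Section 3]{BD}. What we add is the use of the embedding of $V$ in tensor bundles in place of stability theory.

The same proof applies to products.

\begin{theorem}\label{products}
Let $M$ be a compact K\"ahler Calabi-Yau manifold and $N$ any complex manifold. If $M \times N$ carries a holomorphic Cartan geometry, then some finite unramified Galois cover of $M$ is a complex torus.
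\end{theorem}

In particular $M$ cannot be simply connected of positive dimension. This was shown in \cite[Theorem 1.6]{Du} when the geometry is of algebraic type or $M$ is projective.

\section{Cartan geometries and tensor bundles}

In this section $M$ need not be compact or K\"ahler. We write $TM$ for its holomorphic tangent bundle.

\begin{lemma}\label{graded}
If $M$ carries a holomorphic Cartan geometry, then for some $l \geq 0$ there is a holomorphic subbundle
$$V \subset A=\bigoplus_{k=0}^{l} (T^*M)^{\otimes k} \otimes TM$$
which contains the summand $TM$ of index $k=0$, and which admits a smooth connection whose curvature is of type $(2,0)$.
\end{lemma}

The connection is not required to be compatible with the holomorphic structure of $V$.

\begin{proof}
Let $o$ be the origin of $G/P$, and let $T=T_o(G/P)=\mathfrak g/\mathfrak p$ be the isotropy representation of $P$. By Definition~\ref{def}, the map $(b,X) \mapsto d\pi(\omega_b^{-1}X)$ induces an isomorphism $B \times_P T \simeq TM$.

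Each $X \in \mathfrak g$ generates a holomorphic vector field $\xi_X$ on $G/P$. Let $\mathfrak h$ be the space of these fields. Since $g_*\xi_X=\xi_{\Ad(g)X}$, push-forward defines a holomorphic representation $\rho$ of $G$ on $\mathfrak h$. Let $\mathfrak h_k$ be the $P$-invariant subspace of fields which vanish at $o$ to order at least $k$. As $G/P$ is connected, $\bigcap_k \mathfrak h_k=0$ by the identity theorem. As $\mathfrak h$ has finite dimension, we get a finite filtration
$$\mathfrak h=\mathfrak h_0 \supset \mathfrak h_1 \supset \dots \supset \mathfrak h_{l+1}=0.$$
For $\xi \in \mathfrak h_k$, the $k$-th derivative of $\xi$ at $o$ does not depend on the chart, because the lower derivatives vanish. It therefore defines a $P$-equivariant linear injection
\begin{equation}\label{taylor}
\mathfrak h_k/\mathfrak h_{k+1} \hookrightarrow (T^*)^{\otimes k} \otimes T .
\end{equation}
For $k=0$ this is evaluation at $o$, which is onto. Put
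$$E_k=B \times_P \mathfrak h_k, \qquad V=\bigoplus_{k=0}^{l} E_k/E_{k+1}.$$
By \eqref{taylor}, $V$ is a holomorphic subbundle of $A$, and its first summand is $TM$.

Sections of $E_0$ are maps $f : B \to \mathfrak h$ with $f(bp)=\rho(p)^{-1}f(b)$. Set
$$\nabla f=df+\rho_*(\omega)f,$$
where $\rho_*$ is the representation of $\mathfrak g$ derived from $\rho$. This one-form is $P$-equivariant by (iii). It vanishes on vertical vectors by (ii), since $df(X^\star)=-\rho_*(X)f$ for $X\in\mathfrak p$. So $\nabla$ is a connection on $E_0$. In the trivialization given by a local holomorphic section $\sigma$ of $B$, its matrix $\theta=\rho_*(\sigma^*\omega)$ is a holomorphic one-form. Its curvature $d\theta+\theta\wedge\theta$ is thus of type $(2,0)$.

Finally, smooth complements to $E_{k+1}$ in $E_k$ give an isomorphism of smooth complex vector bundles $E_0 \simeq V$. It carries $\nabla$ to the required connection.
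\end{proof}

\begin{remark}
We used only that $G/P$ is connected. This can be arranged for any complex Lie group $G$ by replacing it with the open subgroup $G^0P$, where $G^0$ is the identity component. So the results also hold for disconnected $G$.
\end{remark}

\section{Cartan geometries and Ricci-flat metrics}

Let $M$ be a compact K\"ahler manifold of dimension $n\geq 1$, with K\"ahler form $\kappa$ and volume form $dv=\kappa^n/n!$. Pointwise formulas are written in coordinates such that $\kappa=i\sum_j dz^j \wedge d\bar z^j$ at the given point.

The curvature of the Chern connection of a Hermitian holomorphic vector bundle has the form
$$R=\sum_{j,k} R_{j\bar k}\, dz^j \wedge d\bar z^k, \qquad R_{j\bar k}^*=R_{k\bar j}.$$
Its \emph{mean curvature} is the Hermitian endomorphism $K=\sum_j R_{j\bar j}$. For $TM$, the Chern connection is the Levi-Civita connection and $K$ is the Ricci tensor. By the Leibniz rule, the condition $K=0$ passes to duals, tensor products and direct sums. For a linear map $u$ we write $|u|^2=\tr(u^*u)$.

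\begin{lemma}\label{flat}
Let $A$ be a Hermitian holomorphic vector bundle on $M$ with $K^A=0$. Let $V \subset A$ be a holomorphic subbundle admitting a smooth connection whose curvature $\Theta$ is of type $(2,0)$. Then $R^A$ vanishes on $V$.
\end{lemma}

\begin{proof}
If $n=1$, then $K^A=0$ already means $R^A=0$. Assume $n \geq 2$. Let $R$ and $K$ be the curvature and the mean curvature of the metric induced on $V$.

By the Chern-Weil theorem \cite[Chapter II]{Ko}, the trace of the $m$-th power of the curvature is a closed form whose de Rham class is the same for all connections on a smooth complex vector bundle. Since $\kappa$ is closed, this gives
\begin{equation}\label{cw}
\int_M \tr(R^m) \wedge \kappa^{n-m}=\int_M \tr(\Theta^m) \wedge \kappa^{n-m}=0 \qquad (m=1,2).
\end{equation}
Indeed, the second integrand has type $(n+m,n-m)$, so it is zero.

\smallskip
\emph{The case $m=1$.} For a section $s$ of $V$, the Chern connections are related by $D^As=D^Vs+\sum_j (\beta_js)\, dz^j$, where the maps $\beta_j : V \to V^\perp$ are the components of the second fundamental form. The Gauss equation \cite[Chapter I, \S 6]{Ko} reads
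$$\langle R_{j\bar j}s,s\rangle=\langle R^A_{j\bar j}s,s\rangle-|\beta_js|^2.$$
Sum over $j$ and over an orthonormal basis of the fiber of $V$. As $K^A=0$, we find
$$i\tr(R) \wedge \frac{\kappa^{n-1}}{(n-1)!}=\tr(K)\,dv=-\sum_j|\beta_j|^2\,dv .$$
By \eqref{cw}, all the $\beta_j$ vanish. Hence $D^V$ is the restriction of $D^A$. It follows that $R=R^A|_V$, and so $K=0$.

\smallskip
\emph{The case $m=2$.} From
$$dz^j \wedge d\bar z^k \wedge dz^p \wedge d\bar z^q \wedge \frac{\kappa^{n-2}}{(n-2)!}=(\delta_{jq}\delta_{kp}-\delta_{jk}\delta_{pq})\,dv$$
and $R_{k\bar j}=R_{j\bar k}^*$, we obtain
$$\tr(R \wedge R) \wedge \frac{\kappa^{n-2}}{(n-2)!}=\Big(\sum_{j,k}|R_{j\bar k}|^2-|K|^2\Big)\,dv .$$
The integral of this form is zero by \eqref{cw}, and $K=0$. Therefore $R^A|_V=R=0$.
\end{proof}

We now need the following two theorems.

\smallskip
\noindent\textbf{Yau} \cite{Ya}. \emph{A compact K\"ahler manifold with zero real first Chern class has a Ricci-flat K\"ahler metric.}

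\smallskip
\noindent\textbf{Bieberbach} \cite{Bie}. \emph{In a discrete cocompact group of isometries of a Euclidean space, the translations form a lattice of full rank, which is a normal subgroup of finite index.}

\begin{proof}[Proof of Theorem~\ref{main}]
Give $M$ a Ricci-flat K\"ahler metric, and take $TM \subset V \subset A$ as in Lemma~\ref{graded}. The induced metric on $A$, for which the summands are orthogonal, has $K^A=0$. By Lemma~\ref{flat}, $R^A$ vanishes on $V$, hence on the summand $TM$. On this summand $R^A$ is the Riemann curvature of $M$. So $M$ is flat.

The universal cover of $M$ is then a Euclidean space with a parallel complex structure, that is, $\CC^n$. By Bieberbach's theorem, the translations in the deck group form a lattice $\Lambda$, normal and of finite index. The map $\CC^n/\Lambda \to M$ is the required cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{products}]
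Apply Lemma~\ref{graded} to $M \times N$, and restrict $A$, $V$ and the connection to a slice $M \times \{t\}$. The curvature of the restricted connection is still of type $(2,0)$. Along the slice, $T(M \times N)$ is the direct sum of $TM$ and the trivial bundle with fiber $T_tN$. Put a Ricci-flat K\"ahler metric on the first summand and a constant metric on the second. Then $K^A=0$ again, and Lemma~\ref{flat} shows that $M$ is flat. Bieberbach's theorem concludes as above.
\end{proof}

\end{document}
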